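\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\FF{\mathbb{F}_2}
\def\RR{\mathbb{R}}
\def\aff{\operatorname{aff}}

\begin{document}

\title{Hollow cubes and the third cubical $g$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a cubical $d$-polytope into chambers along the cubes whose small faces lie in its boundary.
We bound the third entry of Adin's $g$-vector from below in terms of these chambers.
We deduce that $g_3^c\geq 0$ whenever $d\geq 6$ and no vertex figure has a missing face with $d-3$ vertices, and that for such polytopes equality holds exactly in the $2$-stacked case.
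This answers Adin's question for $g_3^c$ in part.
The main tool is a sharp inequality between $g_1$, $g_2$ and the large missing faces of an arbitrary simplicial sphere of dimension at least four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lower bounds}
How few faces can a polytope have, if all of its facets are cubes?

Adin attached to a cubical $d$-polytope $P$ integers $g^c_1,\ldots,g^c_{\lfloor d/2\rfloor}$ which determine its face numbers, and asked whether they are nonnegative \cite[Question 2]{Adin}.
By the work of Adin, Kalmanovich and Nevo \cite{AKN}, this is all that remains of the cubical generalised lower bound conjecture of Babson, Billera and Chan \cite{BBC} for polytopes.
The inequality $g_1^c\geq 0$ is due to Blind and Blind \cite{BB}.
The inequality $g^c_2\geq 0$, conjectured by Jockusch \cite{Jockusch}, has recently been proved by Folkerts \cite{Folkerts}, who also deduces the whole conjecture in dimension seven.
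The next inequality is $g_3^c\geq 0$.

We prove the following statement. Call $P$ \emph{$2$-stacked} if it can be subdivided into combinatorial $d$-cubes, all of whose faces of dimension at most $d-3$ are faces of $P$.

\begin{theorem}\label{intro}
Let $P$ be a cubical $d$-polytope, with $d\geq 6$. Suppose that no vertex figure of $P$ has a missing face with exactly $d-3$ vertices. Then $g_3^c(P)\geq 0$, with equality if, and only if, $P$ is $2$-stacked.
\end{theorem}

We have not been able to remove the hypothesis, so Adin's question for $g_3^c$ is not settled here in full.
What we prove for every $P$ is a lower bound with an explicit error term, which vanishes under the hypothesis.

Up to a constant, $g_3^c$ is the sum of $g_2-g_1+1$ over the vertex figures.
The hypothesis does not make these terms nonnegative.
Missing faces with $d-2$ or $d-1$ vertices are allowed, and a single term can be arbitrarily negative.
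Our task is to find where the negative terms come from, and to cancel them.

We begin with geometry. Large missing faces of the vertex figures may fit together to form cubes inside $P$, and these cubes cut $P$ into chambers.
We then turn to a single vertex figure, and prove that a three-term complex of stresses is exact.
This bounds $g_2-g_1$ from below in terms of the large missing faces.
Finally we add the local bounds, and count chambers by Alexander duality.

\subsection{The case $d=6$}
Let $P$ be a cubical $6$-polytope. Its vertex figures are bounded by simplicial $4$-spheres $L$.
A \emph{hinge} of $L$ is a missing tetrahedron. A \emph{wall} is a set of five vertices which is not a face, although every three of them span a triangle.

Suppose that the boundary of $P$ contains the $3$-skeleton of a $4$-cube or a $5$-cube, but not the cube itself.
At each of its vertices this cube is seen as a hinge or a wall.
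A hinge or wall which does not arise in this way is \emph{broken}.
Here are the steps of the argument, with references to their versions in dimension $d$.
\begin{itemize}
\item The cubes just described are convex, and do not cross (Proposition~\ref{complex}).
\item Each chamber into which they cut $P$ has at least $64$ vertices (Lemma~\ref{count}).
\item If $L$ has $q$ hinges, and the mod $2$ boundary map from its walls to its hinges has nullity $z$, then $g_2(L)\geq g_1(L)+2q-z$ (Theorem~\ref{local}).
\item With $q^\flat$ broken hinges and $w^\flat$ broken walls in all, and with $v(B)$ vertices in the chamber $B$, we have
$g_3^c(P)\geq\sum_B(v(B)-64)+2q^\flat-w^\flat$ (Theorem~\ref{main}).
\end{itemize}

Several of the ingredients have precedents.
Filling in the simplices whose small faces are present is the device of Bagchi and Datta \cite{BD} and of Murai and Nevo \cite{MN}.
Folkerts completes missing cubes, and cuts along missing facets, in his study of the case $g_2^c=0$ \cite[\S4]{Folkerts}.
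We count vertices as Klee does \cite{Klee}.
Differentiation with respect to generic parameters in characteristic $2$ is the method of Papadakis and Petrotou \cite{PP}, developed in \cite{APP, APP2, KX}.
Novik and Zheng \cite{NZ} have given lower bounds on $g_2$ for spheres without large missing faces.
The point of Theorem~\ref{local} is that such faces are permitted, and that the correction for them is sharp.

\section{Cubical combinatorics}

In this section $P\subset\RR^d$ is a cubical $d$-polytope, $d\geq 6$, and $n=d-1$. Chains and homology have coefficients in $\FF$.

\subsection{Face numbers}
For a simplicial complex $L$ of dimension $n-1$ we put
$$\sum_i h_i(L)t^i=\sum_{\sigma\in L}t^{|\sigma|}(1-t)^{n-|\sigma|},\qquad g_i(L)=h_i(L)-h_{i-1}(L).$$
A \emph{missing face} is a set of vertices which is not a face, although its proper subsets are.

Let $L_v$ be the boundary complex of the vertex figure of $P$ at $v$. It is a simplicial $(n-1)$-sphere, whose vertices are the edges of $P$ at $v$.
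Adin's numbers are defined by
$$h_0^c=2^{d-1},\qquad h^c_i+h^c_{i+1}=\sum_v h_i(L_v),\qquad g_i^c=h_i^c-h^c_{i-1}.$$
Thus $g_1^c=f_0(P)-2^d$, where $f_0(P)$ is the number of vertices, and
\begin{equation}\label{short}
g_i^c+g^c_{i+1}=\sum_v g_i(L_v)\qquad(i\geq 1).
\end{equation}
In particular,
\begin{equation}\label{g3}
g_3^c(P)+2^d=\sum_v\bigl(g_2(L_v)-g_1(L_v)+1\bigr).
\end{equation}

\begin{definition}
Let $L$ be a simplicial complex of dimension $n-1$.
Let $L^+$ consist of those sets of vertices whose subsets of size at most $n-2$ all belong to $L$.
An element of $L^+\setminus L$ is a \emph{hinge} if it has size $n-1$, and a \emph{wall} if it has size $n$.

We write $q(L)$ for the number of hinges. We write $z(L)$ for the dimension of the kernel of the $\FF$-linear map which takes each wall to the sum of the hinges it contains.
\end{definition}

\subsection{Hollow cubes}

\begin{definition}
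Let $j\leq d$. A \emph{hollow $j$-cube} is a map $c$ from $\{0,1\}^j$ to the vertices of $P$, whose restriction to each face of dimension at most $d-3$ is a combinatorial isomorphism onto a face of $P$.
We identify two such maps if they differ by a symmetry of $\{0,1\}^j$.
\end{definition}

Every proper face of $P$ is a hollow cube, and so is every face of a hollow cube.
At a vertex $v=c(x)$, the $j$ edges of the cube give a set $\sigma\in L_v^+$ of size $j$. We call $(v,\sigma)$ a \emph{corner} of $c$.
Two adjacent edges of $P$ lie in at most one square. It follows, by induction on the distance from $x$, that a hollow cube is determined by any one of its corners.
In particular, $c$ is a face of $P$ if, and only if, $\sigma\in L_v$.

\begin{lemma}\label{convex}
A hollow $j$-cube $c$ is injective. The convex hull of its image is a $j$-polytope, whose faces are the convex hulls of the images of the faces of $\{0,1\}^j$.
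\end{lemma}
\begin{proof}
First, the edges in a corner $(v,\sigma)$ are linearly independent.
Otherwise $\sigma$ has disjoint subsets $\sigma_1,\sigma_2$ whose convex hulls in the vertex figure meet.
We may assume $|\sigma_1|\leq d/2\leq d-3$. Then $\sigma_1$ is the vertex set of a face of the vertex figure. This face must contain an element of $\sigma_2$, which is absurd.

Each vertex of the cube at distance at least two from a given one lies in a square whose other three vertices are nearer. Since squares are planar, the image of $c$ spans an affine space $A$ of dimension $j$.

We now use induction on $j$, the case $j\leq d-3$ being clear. Let $F$ be a facet of $\{0,1\}^j$, and $F'$ the opposite facet. Then $c(F)$ spans a hyperplane $H$ of $A$.
By the independence of the edges in a corner, no point of $c(F')$ lies in $H$.
Two adjacent points of $c(F')$ belong to a convex quadrilateral whose other two vertices are in $H$, so they lie on the same side of $H$.
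Hence the whole of $c(F')$ lies strictly on one side.

It follows that $c$ is injective, and that each $c(F)$ spans a facet of the convex hull. Each ridge of one of these $2j$ facets lies in another of them. The dual graph of a polytope is connected, so there are no further facets.
\end{proof}

From now on we identify a hollow cube with its convex hull.

\begin{proposition}\label{complex}
The hollow cubes form a polytopal complex.
\end{proposition}
\begin{proof}
Let $C,C'$ be hollow cubes, with nonempty intersection $I$.
Let $G$ be a vertex or an edge of $I$, and let $F,F'$ be the smallest faces of $C,C'$ which contain it.
Then $G=F\cap F'$, the relative interiors of $F$ and $F'$ meet, and $\aff G=\aff F\cap\aff F'$. Thus $\dim F+\dim F'\leq d+1$.

Since $d\geq 6$, we may assume that $\dim F\leq d-3$, so that $F$ is a face of $P$.
It contains a relative interior point of $F'$, and therefore contains $F'$.
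So $G=F'$ is a vertex or an edge of $P$, and $F=G$ by minimality.
We have shown that the vertices and edges of $I$ are vertices and edges of both cubes.

Let $v$ be a vertex of $I$, and $\sigma$ the set of edges of $I$ at $v$. The faces of $C$ and $C'$ with corner $(v,\sigma)$ are the same hollow cube $E$. We have $E\subset I\subset C\cap\aff E=E$.
\end{proof}

\begin{definition}
A hinge or wall $\sigma$ of $L_v$ is \emph{broken} if $(v,\sigma)$ is not a corner of a hollow cube. We write $q^\flat$ and $w^\flat$ for the numbers of broken hinges and broken walls, summed over all $v$.
\end{definition}

Let $\sigma\in L_v^+$, and let $e=vv'$ be an edge in $\sigma$. Every other $f\in\sigma$ spans a square with $e$. Let $f^e$ be the side of this square opposite $f$, and put $e^e=e$.
The edges $f^e$, for $f\in\sigma$, are distinct edges at $v'$. We denote the set they form by $\sigma^e$, and call $(v',\sigma^e)$ the \emph{transport} of $(v,\sigma)$ along $e$.

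\begin{lemma}\label{frames}
Let $j\leq d$, and let $\mathcal{F}$ be a set of pairs $(v,\sigma)$, with $\sigma\in L_v^+$ and $|\sigma|=j$. If $\mathcal F$ is closed under transport, then each of its elements is a corner of a hollow cube.
\end{lemma}
\begin{proof}
Call an element of $\mathcal F$, with an ordering of its edges, a frame. Transport along the $i$-th edge is an involution $s_i$ on the set of frames.
Any three edges of a frame span a $3$-face of $P$, since $d-3\geq 3$. Following the $l$-th edge inside the face spanned by the edges numbered $i,k,l$, we see that $s_is_k=s_ks_i$.

Fix a frame $\phi$, and let $c(x)$ be the vertex of the frame $s_1^{x_1}\cdots s_j^{x_j}\phi$.
Any $d-3$ or fewer edges of a frame span a face of $P$, and the corresponding involutions move us along the edges of that face. So $c$ is a hollow cube.
\end{proof}

\begin{corollary}\label{gap}
If no $L_v$ has a missing face of size $d-3$, then $q^\flat=w^\flat=0$.
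\end{corollary}
\begin{proof}
By the lemma, it is enough to show that $\sigma\in L_v^+$ implies $\sigma^e\in L^+_{v'}$.
Let $\tau\subset\sigma\setminus\{e\}$. If $|\tau|\leq d-4$, then $\tau\cup\{e\}$ spans a face of $P$, and so $\tau^e\cup\{e\}\in L_{v'}$.
If $|\tau|=d-3$, it follows that all proper subsets of $\tau^e$ are in $L_{v'}$. By hypothesis, so is $\tau^e$.
\end{proof}

\subsection{Chambers}
Let $\mathcal X$ be the complex of hollow cubes of dimension at most $d-1$. It contains $\partial P$, and has the same graph. This graph is bipartite, since its cycles are sums of boundaries of squares.

\begin{definition}
A \emph{chamber} is a bounded component $B$ of $\RR^d\setminus\mathcal X$.
Its boundary $\partial B$ is the sum of those hollow $(d-1)$-cubes which have $B$ on exactly one side.
We write $v(B)$ for the number of vertices of the subcomplex generated by these cubes.
\end{definition}

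A small circle around a $(d-2)$-cell of $\mathcal X$ enters $B$ as often as it leaves, so $\partial B$ is a cycle.
The cubes of $\partial B$ which contain a vertex $v$ therefore define an $(n-1)$-cycle $(\partial B)_v$ in the link of $v$ in $\mathcal X$.

\begin{lemma}\label{independent}
The cycles $\partial B$ are linearly independent. For each vertex $v$, so are those cycles $(\partial B)_v$ which are nonzero.
\end{lemma}
\begin{proof}
Suppose that $\sum_{B\in\mathcal S}(\partial B)_v=0$. Take a small open ball about $v$, and remove the $(d-2)$-skeleton of $\mathcal X$. What remains is connected.
Inside it, membership of $\bigcup_{B\in\mathcal S}B$ does not change when we cross a $(d-1)$-cube.
The ball contains points outside $P$. Hence it meets no $B\in\mathcal S$, and every term of the sum is zero.
The same argument, with $\RR^d$ in place of the ball, proves the first statement.
\end{proof}

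\begin{lemma}\label{count}
We have $v(B)\geq 2^d$. If equality holds, then $B$ is the interior of a hollow $d$-cube.
\end{lemma}
\begin{proof}
A nonzero simplicial $(n-1)$-cycle has $m\geq n+1$ vertices, and if $m=n+1$ it is the boundary of a simplex.
The links of its vertices are again nonzero cycles. By induction, the complex it generates has at least $\frac mi\binom n{i-1}$ faces of size $i$, for $1\leq i\leq n$.
Including the empty face, it thus has $2^{n+1}-1$ faces if $m=n+1$, and more than $2^{n+1}$ faces otherwise.

Let $\mathcal Z$ be the subcomplex generated by $\partial B$, and $v$ a vertex of $\mathcal Z$.
By Proposition~\ref{complex}, distinct cubes through $v$ have distinct vertices opposite $v$.
So $v(B)>2^d$, unless every vertex link of $\mathcal Z$ is the boundary of a simplex.
In that case $v(B)\geq 2^d-1$, and the graph of $\mathcal Z$ is regular and bipartite. Hence $v(B)$ is even, and $v(B)\geq 2^d$.

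Suppose $v(B)=2^d$. The pairs consisting of a vertex of $\mathcal Z$ and its $d$ edges in $\mathcal Z$ satisfy the hypothesis of Lemma~\ref{frames}.
We obtain a hollow $d$-cube $C$ whose facets lie in $\mathcal Z$. It uses all the vertices of $\mathcal Z$, and all the cubes at each vertex, so $\partial C=\partial B$.
The interior of $C$ is a chamber, by Proposition~\ref{complex}. It is equal to $B$, by Lemma~\ref{independent}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $P$ be built from a cube by repeatedly attaching a cube along a facet. Its vertex figures are stacked, so their missing faces have size $2$, $d-1$ or $d$, and nothing is broken. The chambers are the cubes used in the construction.
At a vertex which lies in $r$ of them, the term $g_2-g_1+1$ of \eqref{g3} is $2-r$.
\end{example}

\begin{example}
If $L_v$ has a missing face of size $d-3$, then the subcomplex induced on the remaining vertices has $H_2\neq 0$, by Alexander duality. This is impossible if every four vertices of $L_v$ span a face.
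So the neighbourly cubical polytopes of Joswig and Ziegler \cite{JZ} satisfy the hypothesis of Theorem~\ref{intro} when $d\geq 10$.
The hypothesis is preserved by connected sums along a facet, which only create missing faces of sizes $2$ and $d-1$.
\end{example}

\begin{example}\label{zonotope}
Let $P$ be a zonotope with $d+1$ generators in general position. Its proper faces correspond to the intervals of subsets of $\{0,\ldots,d\}$ which contain neither the empty set nor the whole set.
Every hollow cube is such an interval, so there is a single chamber.
At a subset of size $j$, the link is $\partial\Delta^{j-1}*\partial\Delta^{d-j}$. For $j=2$ this has a wall, which is broken. From \eqref{g3} we find
$$g_3^c(P)=2^d-2-d(d+1).$$
\end{example}

\section{Stresses and squares}

In this section and the next two, $L$ is a simplicial homology $(n-1)$-sphere over $\FF$, with vertex set $U$, and $n\geq 5$. Let
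$$k=\FF(a_{iu}\mid 1\leq i\leq n+2,\ u\in U),\qquad S=k[x_u\mid u\in U],\qquad \theta_i=\sum_u a_{iu}x_u,$$
where the $a_{iu}$ are indeterminates. For $\sigma\subset U$, put $x_\sigma=\prod_{u\in\sigma}x_u$. If $|\sigma|=n$, let $[\sigma]\neq 0$ be the determinant of $(a_{iu})_{i\leq n,\,u\in\sigma}$.

Let $D_j$ be the dual space of $S_j$. The ring $S$ acts on $\bigoplus_j D_j$ by $(fX)(g)=X(fg)$.
An element of $D_j$ which is killed by all monomials of some degree $i\leq j$ is zero. We use this without comment.
We say $X$ is \emph{supported} on a complex if it vanishes on every monomial whose support is not a face of that complex.
A \emph{stress} is an element killed by $\theta_1,\ldots,\theta_n$ (compare \cite{Lee}).

The stresses on $L$ form the dual of $k[L]/(\theta_1,\ldots,\theta_n)$, where $k[L]$ is the face ring.
This algebra is Gorenstein, its Hilbert function is $h(L)$, and its socle is spanned by $x_\sigma$ for any facet $\sigma$ \cite[Chapters II and III]{Stanley}.
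Fix a facet $\sigma_0$, and let $\Omega\in D_n$ be the stress on $L$ with $\Omega(x_{\sigma_0})=[\sigma_0]^{-1}$. We have two consequences.
\begin{itemize}
\item[(G1)] The stresses on $L$ are the elements of $S\Omega$. Those of degree $j$ form a space of dimension $h_j=h_{n-j}$.
\item[(G2)] The stresses on the closed star of a vertex $u$ are the elements of $Sx_u\Omega$.
\end{itemize}
For (G2), note that the corresponding algebra for the star is Gorenstein of socle degree $n-1$, and that $x_u\Omega$ is a nonzero stress of that degree on the star.

\begin{definition}
For $X\in D_j$, define $X^{[2]}\in D_{2j}$ by $X^{[2]}(m^2)=X(m)^2$ for monomials $m$, and by $X^{[2]}=0$ on monomials which are not squares. Put
$$\Phi(X)=\theta_1\cdots\theta_nX^{[2]}.$$
\end{definition}

The map $X\mapsto X^{[2]}$ is additive, preserves supports, and satisfies $(fX)^{[2]}=f^2X^{[2]}$. Hence $\Phi$ takes stresses to stresses.
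A square divisible by $x_u$ is divisible by $x_u^2$, and so
\begin{equation}\label{locality}
x_uX=x_uX'\quad\Longrightarrow\quad x_u\Phi(X)=x_u\Phi(X').
\end{equation}

Let $\partial_{iu}=\partial/\partial a_{iu}$ act on $D_j$ by differentiating the values on monomials. These operators commute, preserve supports, and kill every $X^{[2]}$. We have
$$\partial_{iu}(\theta_lX)=\theta_l\,\partial_{iu}X+\delta_{il}\,x_uX.$$

The next two lemmas are known. The first is a form of the Parseval--Rayleigh identity of \cite{APP2}, and the second is a case of the Lefschetz theorem of \cite{PP, APP, KX}. The proofs are short, so we include them.

\begin{lemma}\label{parseval}
$\Phi(f\Omega)=f^2\Omega$, for all homogeneous $f\in S$.
\end{lemma}
\begin{proof}
We may take $f=1$. Then $\Phi(\Omega)$ is a stress of degree $n$ on $L$, and so is a multiple of $\Omega$.
The monomial $x_{\sigma_0}x_{u_1}\cdots x_{u_n}$ is a square only when $u_1,\ldots,u_n$ is an ordering of $\sigma_0$. Permanents and determinants agree over $k$, so
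$\Phi(\Omega)(x_{\sigma_0})=[\sigma_0]\,\Omega(x_{\sigma_0})^2=\Omega(x_{\sigma_0})$.
\end{proof}

\begin{lemma}\label{lefschetz}
If $Z\in D_{n-2}$ is supported on $L$, and is killed by $n+1$ of the forms $\theta_1,\ldots,\theta_{n+2}$, then $Z=0$.
\end{lemma}
\begin{proof}
By symmetry, we may assume the forms are $\theta_1,\ldots,\theta_{n+1}$. Write $Z=f\Omega$. Then
$$\theta_1\cdots\theta_{n+1}Z^{[2]}=\theta_{n+1}f^2\Omega=f\theta_{n+1}Z=0.$$
Applying $\partial_{1u_1}\cdots\partial_{n+1,u_{n+1}}$, we find that every monomial of degree $n+1$ kills $Z^{[2]}$. Since $2n-4\geq n+1$, we have $Z^{[2]}=0$.
\end{proof}

\section{A product}

Let $E_j$ be the space of stresses of degree $j$ on $L^+$. For $j\leq n-2$, these are just the stresses on $L$.

\begin{lemma}\label{dimensions}
We have
$$\dim E_{n-2}=h_2,\qquad \dim E_{n-1}=h_1+q(L),\qquad \dim E_n=1+z(L).$$
The space $E_{n-1}$ is spanned by $S_1\Omega$ and stresses $X_Q$, one for each hinge $Q$, where $X_Q$ is supported on $L\cup\{Q\}$.
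\end{lemma}
\begin{proof}
Let $J$ be the kernel of $k[L^+]\to k[L]$, and let $\theta=(\theta_1,\ldots,\theta_n)$. As $\theta$ is a regular sequence on $k[L]$, we have an exact sequence
$$0\to J/\theta J\to k[L^+]/(\theta)\to k[L]/(\theta)\to 0.$$
The ideal $J$ begins in degree $n-1$, where it has basis $\{x_Q\}$, indexed by hinges. We take for $X_Q$ lifts of the dual basis. Only $\dim E_n$ remains to be found.

The space $J_n$ has a basis consisting of the $x_W$, for walls $W$, and the $x_ux_Q$, for hinges $Q$ and $u\in Q$.
For each $Q$ we have $n$ relations $\theta_ix_Q=0$. By Cramer's rule they eliminate the $n-1$ monomials $x_ux_Q$, and leave the single relation $\sum_{W\supset Q}[W]\,x_W=0$.
After rescaling the $x_W$, the matrix of these relations is the incidence matrix of hinges and walls. So $(J/\theta J)_n$ has dimension $z(L)$.
\end{proof}

Stresses on $L$ can be multiplied, by the rule $(f\Omega,g\Omega)\mapsto fg\Omega$. The stresses $X_Q$ are not of the form $f\Omega$, but the rule extends to them.

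\begin{proposition}\label{product}
There is a symmetric bilinear map $*:E_{n-1}\times E_{n-1}\to E_{n-2}$ with the following properties.
\begin{enumerate}
\item If $b\in S_1$, $g\in S_2$ and $bY=g\Omega$, then $b(X*Y)=gX$.
\item $X*X=\Phi(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X,Y\in E_{n-1}$. By (G1), we can write $x_uX=f_u\Omega$ and $x_uY=g_u\Omega$, with $f_u,g_u\in S_2$. We first observe that
\begin{equation}\label{ann}
p\Omega=0\quad\Longrightarrow\quad pX=0,\qquad\text{for }p\in S_i,\ i\leq 3.
\end{equation}
Indeed, $pX$ has degree at least $n-4\geq 1$, and $x_u(pX)=f_u\,p\Omega=0$ for all $u$.

Now $(x_tg_u-x_ug_t)\Omega=0$, so $x_t(g_uX)=x_u(g_tX)$ for all $t,u$. We may therefore define $X*Y\in D_{n-2}$ by the equations
$$x_u(X*Y)=g_uX\qquad(u\in U).$$
By \eqref{ann}, it is independent of choices, is bilinear, and satisfies (1).
It is symmetric, since $x_tx_u(X*Y)=f_tg_u\Omega=x_ux_t(Y*X)$.
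Taking $b=\theta_i$ and $g=0$ in (1), we see that it is a stress.

\medskip

To go further we need a local description of $X_Q$. If $u\notin Q$, then $x_uX_Q$ is a stress on the closed star of $u$ in $L$. By (G2),
\begin{equation}\label{branch}
x_uX_Q=x_ub\,\Omega,\qquad\text{for some }b\in S_1\text{ depending on }u.
\end{equation}

Let us show that $X*Y$ is supported on $L$. If $Y=b\Omega$, then $X*Y=bX\in E_{n-2}$. So we may assume $Y=X_Q$.
Let $m$ be a monomial of degree $n-2$ whose support is not in $L$. Proper subsets of $Q$ are faces, so $m$ is divisible by some $x_u$ with $u\notin Q$.
By \eqref{branch} and (1), we have $x_u(X*Y)=x_ubX$. Hence $(X*Y)(m)=(bX)(m)=0$.

\medskip

Both sides of (2) are additive in $X$, and scale by squares. They agree on $S_1\Omega$, by Lemma~\ref{parseval}. So we may assume $X=X_Q$.
For $u\notin Q$, we obtain from \eqref{branch} and \eqref{locality} that
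$$x_u(X*X)=x_ubX=x_ub^2\Omega=x_u\Phi(b\Omega)=x_u\Phi(X).$$
Thus $X*X-\Phi(X)$ is killed by the $x_u$ with $u\notin Q$, and by $\theta_1,\ldots,\theta_n$. These forms span $S_1$, so the difference is zero.
\end{proof}

\section{Exactness}

Let $r=n+2$. The following lemma integrates a family of elements $X_i$, given a solution of a system of equations for their squares.

\begin{lemma}\label{extract}
Let $X_1,\ldots,X_r\in D_{n-1}$. Suppose that $\eta\in D_{n-2}$ is supported on $L$, and that
\begin{equation}\label{system}
\theta_i\eta=\Bigl(\prod_{l\neq i}\theta_l\Bigr)X_i^{[2]}\qquad(1\leq i\leq r).
\end{equation}
Then there exists $\alpha\in D_n$, supported on $L^+$, with $\theta_i\alpha=X_i$ for all $i$.
\end{lemma}
\begin{proof}
Fix $i$. For $l\neq i$, the right hand side of the $l$-th equation is a linear form in the $a_{iu}$, whose coefficients are killed by every $\partial_{iu}$.
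Hence $\theta_l$ kills both $\partial_{it}\partial_{iu}\eta$ and $\eta-\sum_ua_{iu}\partial_{iu}\eta$. By Lemma~\ref{lefschetz},
\begin{equation}\label{linear}
\partial_{it}\partial_{iu}\eta=0,\qquad \eta=\sum_ua_{iu}\,\partial_{iu}\eta.
\end{equation}
The right hand side of the $i$-th equation is killed by every $\partial_{iu}$. Applying $\partial_{it}\partial_{iu}$ to that equation, we obtain
\begin{equation}\label{exchange}
x_t\,\partial_{iu}\eta=x_u\,\partial_{it}\eta.
\end{equation}

\medskip

Consider the function of $2n$ vertices,
$$(u_1,\ldots,u_r,t_1,\ldots,t_{n-2})\longmapsto(\partial_{1u_1}\cdots\partial_{ru_r}\eta)(x_{t_1}\cdots x_{t_{n-2}}).$$
By \eqref{exchange}, it is unchanged when any $u_i$ is exchanged with any $t_j$. It is therefore symmetric, and defines an element $\beta\in D_{2n}$ with
$$x_{u_1}\cdots x_{u_r}\beta=\partial_{1u_1}\cdots\partial_{ru_r}\eta.$$
A monomial of degree $2n$ whose support is not in $L^+$ has a divisor of degree $n-2$ whose support is not in $L$. So $\beta$ is supported on $L^+$.
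By \eqref{linear}, the values of $\beta$ on monomials are killed by all partial derivatives. So they are squares in $k$.

\medskip

Fix $i$ again. Choose vertices $u_l$ for $l\neq i$, and put $m=\prod_{l\neq i}x_{u_l}$ and $\partial=\prod_{l\neq i}\partial_{lu_l}$.
The second equation of \eqref{linear} gives $\partial\eta=\theta_i\,m\beta$. Applying $\partial$ to the $i$-th equation of \eqref{system}, we find
$$m\,\theta_i^2\beta=m\,X_i^{[2]}.$$
Here $m$ is an arbitrary monomial of degree $n+1\leq 2n-2$, so $\theta_i^2\beta=X_i^{[2]}$.

Define $\alpha\in D_n$ on monomials by $\alpha(m)^2=\beta(m^2)$. It is supported on $L^+$. For a monomial $m$ of degree $n-1$, we have
$$(\theta_i\alpha)(m)^2=\sum_ua_{iu}^2\,\beta(x_u^2m^2)=(\theta_i^2\beta)(m^2)=X_i(m)^2.$$
Thus $\theta_i\alpha=X_i$.
\end{proof}

\begin{theorem}\label{exact}
Put $\omega=\theta_{n+1}$ and $\ell=\theta_{n+2}$. The Koszul complex
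$$E_n\xrightarrow{\ \alpha\mapsto(\omega\alpha,\,\ell\alpha)\ }E_{n-1}\oplus E_{n-1}\xrightarrow{\ (X,Y)\mapsto\ell X-\omega Y\ }E_{n-2}$$
is exact at its middle term.
\end{theorem}
\begin{proof}
Suppose $\ell X=\omega Y$, and write this element as $g\Omega$. Let $\eta=X*Y$. By Proposition~\ref{product}, $\eta$ is a stress on $L$, and
$$\omega\eta=gX=\ell(X*X)=\ell\,\Phi(X),\qquad \ell\eta=gY=\omega(Y*Y)=\omega\,\Phi(Y).$$
These are the equations \eqref{system} for the family $(0,\ldots,0,X,Y)$. Lemma~\ref{extract} provides $\alpha\in E_n$ with $\omega\alpha=X$ and $\ell\alpha=Y$.
\end{proof}

\begin{theorem}\label{local}
Let $L$ be a simplicial homology sphere over $\FF$, of dimension at least $4$. Then
$$g_2(L)\geq g_1(L)+2q(L)-z(L).$$
\end{theorem}
\begin{proof}
By Theorem~\ref{exact} and Lemma~\ref{dimensions}, we have $2(h_1+q)\leq h_2+1+z$. Now use $g_2-g_1=h_2-2h_1+1$.
\end{proof}

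\begin{remark}
The inequality is sharp. A stacked sphere has $g_2=q=0$ and $z=g_1$.
The join of $\partial\Delta^{n-2}$ with a $p$-gon has one hinge, and $p$ walls around it. There $g_1=p-2$, $g_2=1$ and $z=p-1$.
The restriction on the dimension is needed: the octahedral $3$-sphere has $g_1=3$, $g_2=2$ and $q=z=0$.
\end{remark}

\section{Inequalities}

We return to a cubical $d$-polytope $P$ with $d\geq 6$, and add the local bounds.

\begin{theorem}\label{main}
We have
$$g_3^c(P)\ \geq\ \sum_B\bigl(v(B)-2^d\bigr)+2q^\flat-w^\flat,$$
where $B$ runs over the chambers of $P$. Every term of the sum is nonnegative.
\end{theorem}
\begin{proof}
The last statement is Lemma~\ref{count}.

Let $\mathcal W$ and $\mathcal Q$ be the sets of hollow cubes of dimensions $d-1$ and $d-2$ which are not faces of $P$.
Let $\delta:\FF^{\mathcal W}\to\FF^{\mathcal Q}$ be the boundary map of the pair $(\mathcal X,\partial P)$, and let $z,y$ be the dimensions of its kernel and cokernel.
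Keeping only the cubes which contain a vertex $v$, we obtain sets $\mathcal W_v,\mathcal Q_v$, a map $\delta_v$, and numbers $z_v,y_v$. Thus
\begin{equation}\label{euler}
|\mathcal W|-|\mathcal Q|=z-y,\qquad |\mathcal W_v|-|\mathcal Q_v|=z_v-y_v.
\end{equation}
We make three observations.

\medskip

First, there are $1+z$ chambers. Indeed, their number is $\dim H_{d-1}(\mathcal X)$, by Alexander duality. This is $1+z$, by the exact sequence of the pair, because $H_{d-2}(\partial P)=0$.

\medskip

Secondly, $\sum_v(1+z_v)\geq\sum_Bv(B)$.
An $(n-1)$-cycle in the link of $v$ in $\mathcal X$ determines an element of $\ker\delta_v$, which is zero only for multiples of the fundamental cycle of $L_v$.
So these cycles form a space of dimension at most $1+z_v$. By Lemma~\ref{independent}, the vertex $v$ is counted in at most $1+z_v$ of the numbers $v(B)$.

\medskip

Thirdly, $\sum_vy_v\leq 2^{d-2}y$.
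Let $N\subset\FF^{\mathcal Q}$ be the kernel of the transpose of $\delta$, which has dimension $y$.
A cube which contains an element of $\mathcal Q_v$ contains $v$. So the kernel of the transpose of $\delta_v$ is the subspace $N_v$ of vectors in $N$ supported on $\mathcal Q_v$.
Order $\mathcal Q$, and call $Q$ a pivot if it is the first nonzero position of a vector in $N$. There are $y$ pivots, and at least $\dim N_v=y_v$ of them contain $v$. Each pivot has $2^{d-2}$ vertices, which gives the claim.

\medskip

The sets $\mathcal W_v$ and $\mathcal Q_v$ correspond to the unbroken walls and hinges of $L_v$, and a hinge inside an unbroken wall is unbroken.
So if $L_v$ has $q_v^\flat$ broken hinges and $w^\flat_v$ broken walls, then
$$q(L_v)=|\mathcal Q_v|+q^\flat_v,\qquad z(L_v)\leq z_v+w^\flat_v.$$
Theorem~\ref{local} and \eqref{euler} now give
\begin{align*}
g_2(L_v)-g_1(L_v)+1&\geq 1+2|\mathcal Q_v|-z_v+2q_v^\flat-w_v^\flat\\
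&=(1+z_v)-2|\mathcal W_v|+4|\mathcal Q_v|-2y_v+2q_v^\flat-w_v^\flat.
\end{align*}
We sum over $v$, noting that $\sum_v2|\mathcal W_v|=2^d|\mathcal W|$ and $\sum_v4|\mathcal Q_v|=2^d|\mathcal Q|$. By \eqref{g3} and our three observations,
\begin{align*}
g_3^c(P)&\geq\sum_Bv(B)-2^d(z-y)-2^{d-1}y+2q^\flat-w^\flat-2^d\\
&=\sum_B\bigl(v(B)-2^d\bigr)+2^{d-1}y+2q^\flat-w^\flat.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{nonnegative}
Suppose that $w^\flat\leq 2q^\flat$. Then $g_3^c(P)\geq 0$, with equality if, and only if, $P$ is $2$-stacked.
\end{corollary}
\begin{proof}
The inequality is immediate. If $g_3^c(P)=0$, then every chamber has $2^d$ vertices. By Lemma~\ref{count} and Proposition~\ref{complex}, the closures of the chambers are hollow $d$-cubes which subdivide $P$.

Conversely, let $P$ be $2$-stacked. Let $c_j$ be the number of interior cells of codimension $j$ in the subdivision, and $c_j(v)$ the number of those which contain $v$. These vanish for $j>2$.
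The link of $v$ in the subdivision is a simplicial $(d-1)$-ball $T$, with boundary $L_v$. The Dehn--Sommerville relations for $T$ say that
$$\sum_ih_i(T)t^i=\sum_jc_j(v)(t-1)^j,\qquad g_i(L_v)=h_i(T)-h_{d-i}(T).$$
Putting $t=-1$, we obtain $g_2(L_v)-g_1(L_v)+1=c_0(v)-2c_1(v)+4c_2(v)$.
The sum over $v$ is $2^d(c_0-c_1+c_2)$, which is $2^d$ by Euler's formula. So $g_3^c(P)=0$, by \eqref{g3}.
\end{proof}

Theorem~\ref{intro} follows from Corollaries~\ref{gap} and~\ref{nonnegative}.

\begin{corollary}
Let $d=6$ or $d=9$, and suppose that $w^\flat\leq 2q^\flat$. Then the whole cubical $g$-vector of $P$ is nonnegative.
\end{corollary}
\begin{proof}
We have $g_1^c\geq 0$ by \cite{BB}, and $g_2^c\geq 0$ by \cite[Theorem 1.1]{Folkerts}, for all cubical polytopes. Corollary~\ref{nonnegative} deals with $g_3^c$.
Let $d=9$. The symmetry $h^c_i=h^c_{d-i}$ of \cite{Adin} gives $g_5^c=0$. By \eqref{short}, we have $g_4^c=\sum_vg_4(L_v)$, which is nonnegative by the $g$-theorem \cite{Stanley80}.
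\end{proof}

\section{Open questions}

Is $g_3^c\geq 0$ when many walls are broken? The term $w^\flat$ cannot simply be deleted from Theorem~\ref{main}. In Example~\ref{zonotope}, the sum over chambers is $2^d-2$, which exceeds $g_3^c$.

\bigskip

Theorem~\ref{local} holds for homology spheres, but our chambers were constructed using convexity. Is there a version of Theorem~\ref{main} for all cubical spheres?

\bigskip

Is there a sharp lower bound for $g_i(L)-g_{i-1}(L)$ in terms of large missing faces, when $i>2$? Can such bounds be added over the vertices of a cubical polytope?

\end{document}
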